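\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
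\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title[The Huneke--Wiegand conjecture and second syzygies]{The Huneke--Wiegand conjecture\\ and the rank of the second syzygy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celikbas, Le, Matsui and Sadeghi proved that $M\otimes_RM^*$ has torsion if $R$ is a one-dimensional local domain and $0\neq M\cong\Omega^2_RM$. We show that, over Gorenstein rings, no periodicity is needed in small rank: it suffices that a nonfree torsion-free module $M$ and its second syzygy have rank at most two. Counterexamples show that neither bound can be raised to three. It follows that a nonprincipal ideal with $b$ generators satisfies the Huneke--Wiegand conjecture if it has at most $b+1$ relations, but need not if it has $b+2$. Over arbitrary one-dimensional local domains the exact threshold is $b$. We also obtain new cases of the conjecture for periodic modules of arbitrary period.
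\end{abstract}

\maketitle

\section{Introduction}

In this paper $(R,\fm)$ is a commutative Noetherian local ring, modules are finitely generated, and $M^*=\Hom_R(M,R)$. We write $\Omega^i_RM$ and $\beta_i(M)$ for the syzygies and the Betti numbers of $M$.

We are concerned with the range of validity of the following statement.

\begin{conj}[Huneke--Wiegand {\cite[page 473]{HW}}]\label{HWC}
Let $R$ be a one-dimensional local ring and let $M$ be a torsion-free $R$-module which has rank and is not free. Then $M\otimes_RM^*$ has nonzero torsion.
\end{conj}

Conjecture \ref{HWC} holds over hypersurfaces \cite{HW}. It was recently disproved, over Gorenstein domains, by Pham \cite{Ph} and by Christensen, Gerko and Iyengar \cite{CGI}. So one wants to know which conditions on a free resolution of $M$ force torsion. Our starting point is:

\begin{thm}[Celikbas--Le--Matsui--Sadeghi {\cite[1.3]{CLMS}}]\label{old}
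If $R$ is a one-dimensional local domain and $0\ne M\cong\Omega^2_RM$, then $M\otimes_RM^*$ has torsion.
\end{thm}

Das and Dey \cite{DD} extended Theorem \ref{old} to modules with rank over rings that need not be domains. Over Gorenstein rings, Le and Kobayashi handled four-periodic modules, and Celikbas, Celikbas, Matsui and Takahashi treated larger even periods assuming that further Ext modules vanish; see \cite{CCMT}. Each of these results requires an isomorphism between $M$ and one of its syzygies. Our main theorem shows that, in small rank, one only needs to know the rank of $\Omega^2_RM$, and it determines exactly how far this goes.

\begin{thm}\label{main}
Let $R$ be a one-dimensional Gorenstein local ring and let $M$ be a nonfree torsion-free $R$-module with rank. If $\rank M\le2$ and $\rank\Omega^2_RM\le 2$, then $M\otimes_RM^*$ has torsion.

Both bounds are optimal: over a suitable one-dimensional Gorenstein local domain there are counterexamples to Conjecture \ref{HWC} with $(\rank M,\rank\Omega^2_RM)$ equal to $(1,3)$ and to $(3,1)$.
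\end{thm}

Since $\rank\Omega_R^2M=\rank M+\beta_1(M)-\beta_0(M)$, the hypothesis can be read off from the rank of $M$ and the size of a presentation matrix. For ideals we obtain the exact threshold both with and without the Gorenstein assumption.

\begin{thm}\label{ideals}
Let $I$ be a nonprincipal ideal of a one-dimensional local domain $R$. Then $I\otimes_RI^*$ has torsion in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $\beta_1(I)\le\beta_0(I)$.
\item $\beta_1(I)\le\beta_0(I)+1$ and $\Ext^1_R(I,R)=0$ (e.g., $R$ is Gorenstein).
\end{enumerate}
Each statement becomes false if its bound is increased by one; for {\rm(ii)} this happens even when $R$ is Gorenstein.
\end{thm}

We prove part (i) by showing that $I$ is two-periodic; the case where $I$ and $I^*$ are two-generated goes back to Herzinger \cite{He}. Other classes of ideals that satisfy the conjecture can be found in \cite{CGI,HIW}. The counterexample in \cite{CGI} has two generators and six relations. Our Gorenstein counterexample has two generators and four relations, the least number possible.

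For periodic modules, with no restriction on the period, we prove:

\begin{thm}\label{bounded}
Let $R$ be a one-dimensional Gorenstein local ring and let $M$ be a nonfree torsion-free $R$-module with rank. Then $M\otimes_RM^*$ has torsion in each of the following cases:
\begin{enumerate}[\rm(i)]
\item Four consecutive Betti numbers of $M$ are at most five.
\item $M$ has bounded Betti numbers (e.g., $M$ is periodic), and $\fm^4\subseteq xR$ for some $x\in\fm$.
\end{enumerate}
\end{thm}

The rings in part (ii) include all those constructed in \cite{CGI}. We have not been able to decide whether Conjecture \ref{HWC} holds for every periodic module.

In Section 2 we replace the theta invariant used in \cite{CLMS} by a length formula which needs no periodicity. It gives a quantitative extension of Theorem \ref{old} in every rank; see Corollary \ref{almost}. In Section 3 we combine this formula with the fact that the determinant of a $2\times2$ matrix is a nondegenerate quadratic form, and prove the positive statements of Theorems \ref{main} and \ref{ideals}, as well as Theorem \ref{bounded}(i). The counterexamples are constructed in Section 4. Theorem \ref{bounded}(ii) is proved in the appendix.

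\section{An extension of Theorem \ref{old} via determinants}

In this section and the next, $R$ is Cohen--Macaulay of dimension one, with total ring of fractions $Q$. We write $\ell$ for length, $\tors X$ for the torsion submodule of a module $X$, and $\ol X=X/\tors X$. We begin with some standard facts.

\begin{chunk}\label{notation}
Let $M$ be a torsion-free module with rank. We set
\[
\tau(M)=\ell\big(\tors(M\otimes_RM^*)\big)\quad\text{and}\quad
\sigma(M)=\ell\big(\coker(M\otimes_RM^*\to\End_R(M))\big).
\]
Thus $\sigma(M)$ is the length of the stable endomorphism ring of $M$, and it vanishes if and only if $M$ is free. The image of $M\otimes_RM^*$ in $\End_R(M)$ is $\ol{M\otimes_RM^*}$.
\end{chunk}

\begin{chunk}\label{ext}
Let $F_2\to F_1\xrightarrow{d}F_0\to M\to0$ be exact, where the $F_i$ are free and $M$ has rank. Set $D=\coker(d^*)$, and let $Y$ be torsion-free. The torsion module $\Ext^1_R(M,Y)$ is the kernel of $D\otimes_RY\to F_2^*\otimes_RY$. Hence $\Ext^1_R(M,Y)\cong\tors(D\otimes_RY)$.
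\end{chunk}

\begin{chunk}\label{gor}
If $R$ is Gorenstein and $M$ is torsion-free with rank, then $\tau(M)=\ell(\Ext^1_R(M,M))$; cf. \cite[5.9]{HJ}. To see this, choose an exact sequence $0\to M^*\to G\to C\to0$ with $G$ free and $C$ of finite length. Then $\tors(M\otimes_RM^*)\cong\Tor_1^R(M,C)$. Dualizing gives $0\to G^*\to M\to C^\vee\to0$, where $C^\vee$ is the Matlis dual. As $\Ext_R^{>0}(M,R)=0$, we get $\Tor_1^R(M,C)^\vee\cong\Ext^1_R(M,C^\vee)\cong\Ext^1_R(M,M)$.

In this case $\Omega_R$ is an equivalence of the stable category of torsion-free modules. So $\tau(M)$ and $\sigma(M)$ do not change when we add a free summand to $M$ or replace $M$ by a syzygy.
\end{chunk}

\begin{chunk}\label{deg}
A \emph{lattice} in $Q^n$ is a finitely generated $R$-submodule $X$ that spans $Q^n$. We set
\[
\deg X=\ell\big(X/(X\cap R^n)\big)-\ell\big(R^n/(X\cap R^n)\big).
\]
If $X\subseteq X'$ are lattices, then $\ell(X'/X)=\deg X'-\deg X$. For a unit $c$ of $Q$, put $v(c)=-\deg(cR)$. Then we have (cf. \cite[A.2]{Fu}):
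\begin{equation}\tag{\ref{deg}.1}
\deg(gX)=\deg X-v(\det g)\quad\text{for all }g\in\GL_n(Q).
\end{equation}
Indeed, $\deg X-\deg (gX)$ is independent of $X$, and hence is additive in $g$. The formula is clear for diagonal matrices, and it holds for elementary matrices since each of them stabilizes a lattice. These matrices generate $\GL_n(Q)$ because $Q$ is Artinian.
\end{chunk}

\begin{chunk}\label{setup}
Let $d\colon F_1\to F_0$ be a matrix over $R$, not necessarily minimal, whose cokernel $M$ has rank $r$. Set $K=\ker d$ and $D=\coker(d^*)$. Then $V=Q\otimes_RM$ and $W=Q\otimes_RK$ are free over $Q$; let $s$ be the rank of $W$. Note that $Q\otimes_RM^*=V^*$ and $Q\otimes_RD=W^*$.

Choose $u_1,\dots,u_r\in F_0$ that give a basis of $V$, and $\varphi_1,\dots,\varphi_s\in F_1^*$ that give a basis of $W^*$. We use these bases, their dual bases, and tensor products of them to compute degrees of lattices. The square matrix
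\[
\Theta=\begin{pmatrix}d&u\\ \varphi&0\end{pmatrix}\colon F_1\oplus R^r\longrightarrow F_0\oplus R^s
\]
is injective over $Q$. Hence $\Delta=\det\Theta$ is a unit of $Q$.
\end{chunk}

\begin{prop}\label{formula}
In the setting of \ref{setup}, let $Y$ be a lattice in $Q^y$. Then
\[
\ell\big(\tors(M\otimes_RY)\big)=\deg\ker(d\otimes Y)-\deg\ol{M\otimes_RY}+(r-s)\deg Y+y\,v(\Delta).
\]
\end{prop}

\begin{proof}
By (\ref{deg}.1), the cokernel of $\Theta\otimes Y$ has length $y\,v(\Delta)$. The composite of $\Theta\otimes Y$ with the projection onto $F_0\otimes_RY$ has kernel $\ker(d\otimes Y)\oplus0$ and cokernel $(M\otimes_RY)/Y^r$. Here $Y^r$ is embedded by means of $u$ and meets the torsion submodule trivially. So there is an exact sequence
\[
0\to Y^s/\ker(d\otimes Y)\to\coker(\Theta\otimes Y)\to(M\otimes_RY)/Y^r\to0,
\]
in which $\ker(d\otimes Y)$ is embedded in $Y^s$ by means of $\varphi$. The left term has length $s\deg Y-\deg\ker(d\otimes Y)$. The right term has length $\ell(\tors(M\otimes_RY))+\deg\ol{M\otimes_RY}-r\deg Y$. The formula follows.
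\end{proof}

\begin{chunk}\label{two}
Assume that $M$ is torsion-free. Since $\ker(d\otimes M^*)=\Hom_R(M,K)$, Proposition \ref{formula} gives
\begin{equation}\tag{\ref{two}.1}
\tau(M)=\deg\Hom_R(M,K)-\deg\ol{M\otimes_RM^*}+(r-s)\deg M^*+r\,v(\Delta).
\end{equation}
We may also apply the proposition to $d^*$ and the transpose of $\Theta$. In view of \ref{ext}, this gives
\begin{equation}\tag{\ref{two}.2}
\ell\big(\Ext^1_R(M,Y)\big)=\deg\Hom_R(M,Y)-\deg\ol{D\otimes_RY}+(s-r)\deg Y+y\,v(\Delta).
\end{equation}
If $r=s$ and $g\in\GL_r(Q)$ maps $M$ into $K$, then the case $Y=R$ of the proposition and (\ref{deg}.1) yield
\begin{equation}\tag{\ref{two}.3}
\ell(K/gM)=v(\det g)-v(\Delta).
\end{equation}
\end{chunk}

The case where $g$ is bijective in the next result is Theorem \ref{old}.

\begin{cor}\label{almost}
Let $M$ be a torsion-free module of rank $r$, and let $g\colon M\to\Omega^2_RM$ be an injective map whose cokernel has finite length. Then
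\[
\tau(M)\ge\sigma(M)-r\,\ell(\coker g),
\]
with equality if $g$ is bijective. In particular, $M\otimes_RM^*$ has torsion if $r\,\ell(\coker g)<\sigma(M)$.
\end{cor}

\begin{proof}
Take $d$ minimal, so that $K=\Omega^2_RM$ and $s=r$. We have $g\End_R(M)\subseteq\Hom_R(M,K)$, with equality if $g$ is bijective. Left multiplication by $g$ on $r\times r$ matrices has determinant $(\det g)^r$, so $\deg\Hom_R(M,K)\ge\deg\End_R(M)-r\,v(\det g)$. Now use (\ref{two}.1) and (\ref{two}.3).
\end{proof}

\section{Conjecture \ref{HWC} for modules of rank at most two}

We keep the setting of \ref{setup} and assume that $M$ is torsion-free. To use (\ref{two}.1) we need many maps from $M$ to $K$. We obtain them from the minors of $d$, by an observation that also underlies the multipliers of Buchsbaum and Eisenbud \cite{BE}.

\begin{lem}\label{minors}
If $x_1,\dots,x_r\in M\subseteq Q^r$ and $\psi_1,\dots,\psi_s\in\ol D\subseteq Q^s$, then
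\[
\Delta\cdot\det(x_1,\dots,x_r)\cdot\det(\psi_1,\dots,\psi_s)\in R.
\]
Moreover, an element $w\in W$ lies in $K$ if $\psi(w)\in R$ for all $\psi\in\ol D$.
\end{lem}

\begin{proof}
Regard the determinant of $\Theta$ as a function of the $r$ columns $u_i\in Q\otimes_RF_0$ and the $s$ rows $\varphi_j\in Q\otimes_RF_1^*$. It is multilinear and alternating in each group of variables. If some $u_i$ lies in the image of $Q\otimes d$, then the column space of $(d\ \ u)$ is generated by fewer than $\rank F_0$ elements, and the determinant vanishes. The same holds if some $\varphi_j$ lies in the image of $Q\otimes d^*$. So the function is defined on $\bigwedge^rV\otimes\bigwedge^sW^*$, where it equals $\Delta\cdot\det\cdot\det$. Evaluating it at lifts of the $x_i$ to $F_0$ and of the $\psi_j$ to $F_1^*$ gives an element of $R$. The last claim holds because $K=W\cap F_1$.
\end{proof}

The next theorem does not require $R$ to be Gorenstein.

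\begin{thm}\label{key}
Let $M$ be a torsion-free module of rank $r$, and let $K$ be the kernel of a presentation matrix of $M$. Set $s=\rank K$.
\begin{enumerate}[\rm(i)]
\item If $r=s=1$, then $M\cong K$.
\item If $r=1$ and $s=2$, then $\tau(M)+\ell(\Ext^1_R(M,R))\ge\ell(R/\mathfrak t)$, where $\mathfrak t$ is the trace ideal of $M$.
\item If $r=s=2$, then $\tau(M)+\ell(\Ext^1_R(M,M))\ge\sigma(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma \ref{minors}, multiplication by $\Delta$ maps $M$ into $K$. It is onto by (\ref{two}.3).

(ii) Define a $Q$-linear map $\Psi\colon W^*\to\Hom_Q(V,W)$ by
\[
\psi'\big(\Psi(\psi)(x)\big)=\Delta\cdot x\cdot\det(\psi,\psi')\quad\text{for }x\in V=Q\text{ and }\psi,\psi'\in W^*.
\]
The matrix of $\Psi$ is $\Delta$ times a signed permutation matrix of size two. By Lemma \ref{minors}, $\Psi$ maps $\ol D$ into $\Hom_R(M,K)$. Hence $\deg\Hom_R(M,K)\ge\deg\ol D-2v(\Delta)$. Adding (\ref{two}.1) to the case $Y=R$ of (\ref{two}.2), we get
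\[
\tau(M)+\ell(\Ext^1_R(M,R))=\big[\deg\Hom_R(M,K)-\deg\ol D+2v(\Delta)\big]-\deg\ol{M\otimes_RM^*}.
\]
The bracket is nonnegative, and $\ol{M\otimes_RM^*}=\mathfrak t$ inside $V\otimes V^*=Q$.

(iii) Define $\Psi\colon W^*\otimes_QV\to\Hom_Q(V,W)$ by
\[
\psi'\big(\Psi(\psi\otimes x)(x')\big)=\Delta\cdot\det(x,x')\cdot\det(\psi,\psi').
\]
The matrix of $\Psi$ is $\Delta$ times a signed permutation matrix of size four. By Lemma \ref{minors}, $\Psi$ maps $\ol{D\otimes_RM}$ into $\Hom_R(M,K)$. Adding (\ref{two}.1) to the case $Y=M$ of (\ref{two}.2), we get
\begin{align*}
\tau(M)+\ell(\Ext^1_R(M,M))={}&\big[\deg\Hom_R(M,K)-\deg\ol{D\otimes_RM}+4v(\Delta)\big]\\
&+\big[\deg\End_R(M)-\deg\ol{M\otimes_RM^*}\big].
\end{align*}
The first bracket is nonnegative by (\ref{deg}.1), and the second equals $\sigma(M)$.
\end{proof}

The case $n=0$ of the following corollary is the first assertion of Theorem \ref{main}.

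\begin{cor}\label{ranktwo}
Let $R$ be Gorenstein and let $M$ be a nonfree torsion-free module with rank. If $\Omega^n_RM$ and $\Omega^{n+2}_RM$ have rank at most two for some $n\ge0$, then $2\tau(M)\ge\sigma(M)>0$.
\end{cor}

\begin{proof}
By \ref{gor} we may assume $n=0$. Add zero rows and zero columns to a minimal presentation matrix of $M$ until $r=s=2$. This only adds a free summand to $M$. Now apply Theorem \ref{key}(iii) and \ref{gor}.
\end{proof}

\begin{proof}[Proof of parts {\rm(i)} and {\rm(ii)} of Theorem \ref{ideals}]
Set $s=\rank\Omega^2_RI=\beta_1(I)-\beta_0(I)+1$. If $s=0$, then $I$ has finite projective dimension and is therefore free, which is not the case. If $s=1$, then $I\cong\Omega^2_RI$ by Theorem \ref{key}(i), so $\tau(I)=\sigma(I)>0$ by Corollary \ref{almost}. If $s=2$ and $\Ext^1_R(I,R)=0$, then $\tau(I)>0$ by Theorem \ref{key}(ii), since the trace ideal of $I$ is proper.
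\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}{\rm(i)}]
Set $r_i=\rank\Omega^i_RM$, so that $\beta_i(M)=r_i+r_{i+1}$. Assume $\beta_i(M)\le5$ for $n\le i\le n+3$. If $r_j\ge3$ for some $j$ with $n+1\le j\le n+3$, then $r_{j-1}$ and $r_{j+1}$ are at most two. Otherwise $r_{n+1}$ and $r_{n+3}$ are at most two. In both cases Corollary \ref{ranktwo} applies.
\end{proof}

\begin{eg}
Gasharov and Peeva \cite[Section 3]{GP} construct Artinian Gorenstein local rings $A$ and $A$-modules $N$ whose Betti numbers all equal two. The module $N$ can be taken to be periodic of arbitrarily large minimal period, or not periodic. Set $R=A[\![t]\!]$ and $M=\Omega_RN$, where $tN=0$. The minimal resolution of $N$ over $R$ is obtained from the one over $A$ by tensoring with the Koszul complex on $t$. So $M$ and all its syzygies have rank two, $M$ is periodic if $N$ is, and $M/tM\cong N\oplus\Omega_AN$.

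If $M\cong\Omega^q_RM$, then $\Omega^q_A$ permutes the indecomposable summands of $M/tM$. There are at most four of them, so $N\cong\Omega_A^{12q}N$. Thus Theorem \ref{main} applies to modules of arbitrarily large minimal period, and also to nonperiodic ones.
\end{eg}

\section{Counterexamples showing that the bounds are optimal}

In this section we complete the proofs of Theorems \ref{main} and \ref{ideals}. Both of our examples come from one curve, which we now describe.

\begin{chunk}\label{matrix}
Let $(x:y)$ and $(z_1:z_2:z_3)$ be coordinates on $\PP^1\times\PP^2$ over $\CC$. Let $\Phi$ be the following $6\times5$ matrix. For $1\le j\le4$, its $j$th column has $z_1,z_2,z_3$ in rows $j,j+1,j+2$, and zeros elsewhere. Its last column consists of general forms of bidegree $(7,4)$.

Let $Z\subseteq\PP^1\times\PP^2$ be the subscheme defined by the maximal minors of $\Phi$. Let $X\subseteq\PP^1\times\PP^3$ be defined by the same minors, where $\PP^3$ has one more coordinate $z_4$. Note that $X$ contains the line $\Lambda=\{z_1=z_2=z_3=0\}$.
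\end{chunk}

\begin{lem}\label{curve}
The following hold:
\begin{enumerate}[\rm(i)]
\item $Z$ is a smooth irreducible curve, $\deg\cO_Z(i,j)=42(i+2j)$, and $z_1,z_2,z_3$ are linearly independent on $Z$.
\item $X$ is an integral Cohen--Macaulay surface which is smooth away from $\Lambda$.
\item Each section of $\cO_Z(i,j)$ is the restriction of a form of bidegree $(i,j)$ if $-2\le i-j\le0$. The same holds for $\cO_X(i,j)$ if $-2\le i-j\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first four columns of $\Phi$ are independent at each point of $\PP^2$. Their cokernel $\cE=\coker(\cO(-1)^4\to\cO^6)$ is a bundle of rank two, one of those introduced by Schwarzenberger \cite{Sc}, with Chern class $1+4h+10h^2$. The scheme $Z$ is the zero locus of a general member of a generating space of sections of $\cE\otimes\cO(7,4)$. So it is smooth of codimension two. With $l$ and $h$ the hyperplane classes of the two factors, its class is
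\[
10h^2+4h(7l+4h)+(7l+4h)^2=42h^2+84\,lh.
\]
This shows $Z\ne\emptyset$ and gives the degrees. As $X-\Lambda$ is the total space of a line bundle on $Z$, the scheme $X$ also has codimension two.

By the Hilbert--Burch theorem, $X$ is Cohen--Macaulay, and the ideal sheaf $\cI$ of either scheme has a resolution
\[
0\to\cO(-7,-9)^4\oplus\cO(-14,-12)\to\cO(-7,-8)^6\to\cI\to0.
\]
On $\PP^1\times\PP^n$ with $n\in\{2,3\}$, the group $\HH^1(\cO(p,q))$ is nonzero only if $p\le-2$ and $q\ge0$. The group $\HH^2(\cO(p,q))$ is nonzero only if $n=2$, $p\ge0$ and $q\le-3$. Hence $\HH^1(\cI(i,j))=0$ in the ranges stated in (iii), and $\HH^0(\cI(0,1))=0$. This proves (iii) and the independence of the $z_i$. The case $i=j=0$ shows that $Z$ is connected. Part (ii) follows since $X-\Lambda$ is smooth and irreducible and $X$ is Cohen--Macaulay.
\end{proof}

Our first example, like those in \cite{CGI}, is a subring of $L[\![t]\!]$ defined by subspaces of a finite field extension $L$.

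\begin{thm}\label{three}
There is a one-dimensional complete local domain $R$ with an ideal $I$ such that $\beta_0(I)=2$, $\beta_1(I)=3$, and $I\otimes_RI^*$ is torsion-free.
\end{thm}

\begin{proof}
Consider the rational functions $a=y/x$ and $p_i=z_i/z_1$ on $Z$. For $j\ge0$, let $P_{i,j}\subseteq\CC(Z)$ be the space of functions $f/(x^iz_1^j)$, where $f$ is a form of bidegree $(i,j)$. These spaces increase with $i$ and $j$, and they vanish for $i<0$. We claim that
\begin{equation}\tag{\ref{three}.1}
P_{i,j}\cap a^{-1}P_{i,j}=P_{i-1,j}\quad\text{for }i\in\{j-1,j\}.
\end{equation}
Indeed, suppose $yf=xg$ for sections $f$ and $g$ of $\cO_Z(i,j)$. As $x$ and $y$ have no common zero, $f$ is $x$ times a section of $\cO_Z(i-1,j)$, and the latter comes from a form by Lemma \ref{curve}(iii). The other inclusion is clear.

The bundles $\cO_Z(N+1,N)$ and $\cO_Z(N-1,N+1)$ have the same degree. By Serre vanishing and the Riemann--Roch theorem, we can fix $N\gg0$ such that $P_{N+1,N}$ and $P_{N-1,N+1}$ have the same dimension, say $e$.

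Let $E$ be the function field of $Z^e$. Let $F\subseteq L$ be the subfields fixed by the symmetric group and by the stabilizer of the first factor, respectively. Then $[L:F]=e$, and $L$ contains $\CC(Z)$ via the first projection. Suppose $f_1,\dots,f_e\in\CC(Z)$ are linearly independent over $\CC$. Then $\det(f_i(\xi_j))\ne0$ for general points $\xi_1,\dots,\xi_e$ of $Z$, so the $f_i$ form an $F$-basis of $L$.

Set $U_{i,j}=FP_{i,j}\subseteq L$. We have shown that $F\otimes_\CC P_{N+1,N}\to L$ is bijective and that $U_{N-1,N+1}=L$. The first fact shows that (\ref{three}.1) holds for the $U_{i,j}$ when $j\le N$. The second shows that it holds when $j>N$, since all the spaces involved then equal $L$.

Now set
\[
R=\prod_{j\ge0}U_{j,j}t^j\subseteq L[\![t]\!],\qquad I=R+aR,\qquad\fa=(p_1t,p_2t,p_3t)R.
\]
As $R$ contains $t^{N+1}L[\![t]\!]$, it is a one-dimensional complete local domain, and $I$ is isomorphic to an ideal. We have $\fa^n=\prod_jU_{j-n,j}t^j$, and therefore
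\[
R\cap a^{-1}R=\fa\quad\text{and}\quad\fa\cap a^{-1}\fa=\fa^2.
\]
The first equality shows that $I^*\cong\fa$ and that $0\to\fa\xrightarrow{(a,-1)}R^2\xrightarrow{(1,a)}I\to0$ is exact. Tensoring this sequence with $\fa$, we see that the kernel of $I\otimes_R\fa\to I\fa$ is $(\fa\cap a^{-1}\fa)/\fa^2=0$; cf. \cite[Section 4]{HIW}. Finally, $1,a$ and $p_1,p_2,p_3$ are each linearly independent over $F$, so $\beta_0(I)=2$ and $\beta_1(I)=3$.
\end{proof}

The Gorenstein example is obtained by cutting down the cone over $X$ twice. For the rest of this section we use the following notation.

\begin{chunk}\label{cone}
Let $(A,\fn)$ be the localization of $\bigoplus_j\HH^0(X,\cO_X(j,j))$ at its irrelevant ideal. It is a three-dimensional domain satisfying $(S_2)$. It is regular at each prime of height one other than the prime $\fp$ corresponding to $\Lambda$. Let $U=\Spec A-\{\fn\}$, and let $\cL$ be the pullback of $\cO_X(1,0)$ to $U$. For an $A$-module $N$ put
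\[
N_n=\HH^0(U,\widetilde N\otimes\cL^n).
\]
The pullback of $\cO_X(1,1)$ is trivial, so $x,y\in A_1$ and $z_1,\dots,z_4\in A_{-1}$, and their products lie in $\fn$.

We call a module-finite $A$-algebra $S$ \emph{good} if $S_0=S$ and, for $n=1,2$, the $S$-modules $S_n$ and $S_{-n}$ are generated by the monomials of degree $n$ in $x,y$ and in $z_1,\dots,z_4$, respectively. By Lemma \ref{curve}(iii), $A$ is good. Hence so is each $A$-algebra that is free of finite rank.
\end{chunk}

\begin{lem}\label{J}
There is a nonzero maximal Cohen--Macaulay $A$-module $J$ which is free at each prime of height one and satisfies $\HH^1(U,\widetilde J\otimes\cL^n)=0$ for $-2\le n\le2$.
\end{lem}

\begin{proof}
Let $\pi\colon X'\to Z$ be the ruled surface of rank one quotients of $\cO_Z(0,1)\oplus\cO_Z$. The sections $z_1,z_2,z_3$ and $1$ of the two summands embed $X'$ in $Z\times\PP^3$. Since $Z\to\PP^1$ is finite, we get a finite birational map $\nu\colon X'\to X$, which is the normalization.

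As $\deg\cO_Z(2,-1)=0$, a general line bundle $\theta$ on $Z$ of Euler characteristic zero satisfies $\HH^1(\theta)=0=\HH^0(\theta(2,-1))$. Pushing forward along $\pi$, we obtain
\[
\HH^1\big(X,(\nu_*\pi^*\theta)(i,j)\big)=
\begin{cases}
\bigoplus_{k=0}^{j}\HH^1(Z,\theta(i,k))&\text{if }j\ge0,\\
0&\text{if }j=-1,\\
\bigoplus_{k=j+1}^{-1}\HH^0(Z,\theta(i,k))&\text{if }j\le-2.
\end{cases}
\]
The first sum vanishes if $i\ge0$, and the last one vanishes if $i\le2$. So the group is zero whenever $0\le i-j\le4$. Consequently, the localization $J'$ of $\bigoplus_j\HH^0(X,(\nu_*\pi^*\theta)(j+2,j))$ has all the required properties, except possibly freeness at $\fp$. These properties pass to extensions.

Set $T=A_\fp$. Then $J'_\fp$ is torsion-free of rank one over the normalization $T'$ of $T$, which is a principal ideal domain. So $J'_\fp\cong T'$.

We claim that some nonzero free $T$-module has a finite filtration whose quotients are all isomorphic to $T'$. The minors of $\Phi$ are homogeneous in $z_1,z_2,z_3$ and do not involve $z_4$. Hence $T$ is the localization, at the irrelevant ideal, of a one-dimensional standard graded domain over the field $F=\CC(xz_4,y/x)$, generated by $z_1/z_4$, $z_2/z_4$, $z_3/z_4$. For a suitable finite extension $E$ of $F$, the ring $T\otimes_FE$ is therefore the local ring at the origin of a reduced union of lines. Filter it by successive intersections of its minimal primes. Each quotient is torsion-free of rank one over the local ring of one of these lines, and so is isomorphic to that discrete valuation ring. Such a ring is a finite torsion-free $T'$-module, hence a free one. This proves the claim.

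For an $A$-module $N$ we have $\Ext^1_T(T',N_\fp)\cong\Ext^1_A(J',N)_\fp$. Multiplying an extension class by a unit of $T$ does not change its middle term. So, by induction along the filtration, there is an iterated extension $J$ of copies of $J'$ such that $J_\fp$ is free.
\end{proof}

The next proof uses the spectral cover of an endomorphism, as in \cite{BNR}, to turn $J$ into an ideal.

\begin{lem}\label{S}
There is a good $A$-algebra $S$ which is a two-dimensional Cohen--Macaulay local ring and is generically Gorenstein.
\end{lem}

\begin{proof}
Let $J$ be as in Lemma \ref{J}, and let $w$ be a general $\CC$-linear combination of generators of $\fn\End_A(J)$. These generators span the endomorphisms of each fiber of $J$ on the open subset of $U$ where $J$ is free. The square matrices that have no cyclic vector form a closed set of codimension at least two. A dimension count therefore shows that $J_\fq$ is cyclic over $A_\fq[w]$ for each prime $\fq$ of height at most one.

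The characteristic polynomial $\chi$ of $w$ has coefficients in each such $A_\fq$, and hence in $A$. Set $B=A[t]/(\chi)$, with $t$ acting on $J$ as $w$. Then $B$ is free over $A$, and $J_\fq\cong B_\fq$ as $B$-modules for all $\fq$ as above. The ring $B$ is local since it acts faithfully on $J$ and $wJ\subseteq\fn J$.

Clearing denominators, we find a $B$-linear map $J\to\fn B$ which is bijective at $\fp$. It is injective because $J$ is torsion-free. Set $S=B/J$. Then $\dim S\le2$, and $S$ has depth at least two by the depth lemma. So $S$ is Cohen--Macaulay of dimension two, and $S_0=S$. For $-2\le n\le2$ the map $B_n\to S_n$ is surjective by Lemma \ref{J}. Hence $S$ is good.

Each minimal prime of $S$ lies over a prime $\fq\ne\fp$ of $A$ of height one. The ring $B_\fq$ is a hypersurface over the regular ring $A_\fq$, and $J_\fq$ is generated by a nonzerodivisor. Thus $S_\fq$ is Gorenstein.
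\end{proof}

\begin{thm}\label{four}
There is a one-dimensional Gorenstein local domain $R$ with an ideal $I$ such that $\beta_0(I)=2$, $\beta_1(I)=4$, and $I\otimes_RI^*$ is torsion-free.
\end{thm}

\begin{proof}
Let $S$ be as in Lemma \ref{S}. Its canonical module is isomorphic to a proper ideal $\omega$, and $R=S/\omega$ is Gorenstein of dimension one; see \cite[3.3.18]{BH}. The $S$-modules $S_n$ with $-2\le n\le2$ have depth two, so they are maximal Cohen--Macaulay. Moreover, $\Hom_S(S_n,\omega)=\omega_{-n}$.

The sections $x,y$ generate $\cL$. So, for each $A$-module $N$, the Koszul complex
\[
\kappa_n(N)\colon\quad0\to N_{n-1}\xrightarrow{(y,-x)}N_n^{\oplus2}\xrightarrow{(x,y)}N_{n+1}\to0
\]
is left exact. Since $S$ is good, $\kappa_0(S)$ and $\kappa_1(S)$ are exact. Applying $\Hom_S(-,\omega)$, we see that $\kappa_0(\omega)$ and $\kappa_{-1}(\omega)$ are exact.

Put $M^{(n)}=S_n/\omega_n$, so that $M^{(0)}=R$. This is a spanning submodule of $R_n$, which is free of rank one over the total ring of fractions of $R$. Hence $M^{(n)}$ is torsion-free of rank one. Forming $\kappa_n(S)/\kappa_n(\omega)$ for $n=0$ and $n=-1$, we obtain exact sequences
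\begin{gather}
0\to M^{(-1)}\to R^{\oplus2}\to M^{(1)}\to0,\tag{\ref{four}.1}\\
0\to M^{(-2)}\to(M^{(-1)})^{\oplus2}\to R.\tag{\ref{four}.2}
\end{gather}

Set $I=M^{(1)}$. Then $I^*$ consists of those $h\in R_{-1}$ for which $xh$ and $yh$ lie in $R$. For such $h$, the pair $(yh,-xh)$ is a relation on $x,y$, so $I^*=M^{(-1)}$ by (\ref{four}.1). Since $S$ is good, we have $M^{(-1)}M^{(-1)}=M^{(-2)}$. Therefore, tensoring (\ref{four}.1) with $I^*$ gives
\[
I\otimes_RI^*\cong(M^{(-1)})^{\oplus2}/M^{(-2)}.
\]
By (\ref{four}.2) this module embeds in $R$, and so is torsion-free. The trace ideal of $I$ is generated by the elements $xz_i$ and $yz_i$, so $I$ is not free. Thus $\beta_0(I)=2$. As $M^{(-1)}$ is generated by $z_1,\dots,z_4$, we have $\beta_1(I)\le4$, and equality holds by Corollary \ref{ranktwo}.

It remains to pass to a domain. By a theorem of Lech \cite{Le}, a complete local ring of positive depth that contains a field is the completion of a Noetherian local domain. So $\widehat R\cong\widehat{R'}$ for a domain $R'$, which is Gorenstein of dimension one. The module $\widehat I$ is isomorphic to an ideal of finite colength in $\widehat R$, and such an ideal is extended from $R'$. Completion preserves Betti numbers and depth, and it commutes with duals and tensor products. Hence the resulting ideal of $R'$ has the required properties.
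\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{main} and \ref{ideals}]
The last assertion of Theorem \ref{ideals} follows from Theorems \ref{three} and \ref{four}. Let $I$ be as in Theorem \ref{four}, with minimal presentation matrix $d$. Then $\rank I=1$ and $\rank\Omega^2_RI=3$. The module $D=\coker(d^*)$ is nonfree of rank three, and $\Omega^2_RD\cong I^*$ has rank one. By \ref{ext}, $D$ is torsion-free and
\[
\Ext^1_R(D,D)\cong\tors(I\otimes_RD)\cong\Ext^1_R(I,I).
\]
So $\tau(D)=\tau(I)=0$ by \ref{gor}.
\end{proof}

\section*{Appendix: a remark on bounded Betti numbers}

We prove Theorem \ref{bounded}(ii) by counting lengths. For small multiplicities we use a theorem of Gasharov and Peeva \cite[Section 1]{GP}: over a Gorenstein local ring of multiplicity at most $11$, each module with bounded Betti numbers has an eventually two-periodic minimal resolution.

\begin{proof}[Proof of Theorem \ref{bounded}{\rm(ii)}]
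Suppose $\tau(M)=0$, and set $M_i=\Omega^i_RM$ and $\beta_i=\beta_i(M)$. By \ref{gor}, each $M_i$ is nonfree, with $\tau(M_i)=0$ and $\Ext^1_R(M_i,M_i)=0$. Let $(A,\fn)$ be the Artinian Gorenstein ring $R/xR$, and set $e=\ell(A)$. If $e\le11$, then some $M_i$ is two-periodic, contrary to Corollary \ref{almost}. So $e\ge12$.

The ranks of the $M_i$ are positive and bounded; let $\rho$ be their upper limit. Choose $n\ge1$ such that $\rank M_{n+1}=\rho$ and $\rank M_i\le\rho$ for all $i\ge n-1$. Set $r=\rank M_n$ and $N=M_n/xM_n$. Then
\[
\ell(N)=er,\qquad\beta_{n-1}\le r+\rho,\qquad\beta_n=r+\rho,\qquad\beta_{n+1}\le2\rho.
\]

Since $\fn^4=0$, we have $\ell(A/\fn^2)=\ell(0:\fn^2)\ge\ell(\fn^2)$, and so $\ell(A/\fn^2)\ge e/2$. The relations of $N$ generate a submodule of $(\fn/\fn^2)^{\beta_n}$ of length at most $\beta_{n+1}$. Hence $(r+\rho)e/2\le er+2\rho$. This gives $r/\rho\ge1-4/e\ge2/3$.

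Next let $d$ be a minimal presentation matrix of $M_n$. By \ref{ext}, the cokernel of $\Hom_R(d,M_n)$ is torsion-free, and its rank is $(\beta_{n+1}-\rho)r$. Reducing modulo $x$, we see that the image of the induced map $N^{\beta_n}\to N^{\beta_{n+1}}$ has length $er\rho$. This map sends $\fn N^{\beta_n}$ into $\fn^2N^{\beta_{n+1}}$. As $N$ embeds in $\fn A^{\beta_{n-1}}$ and $\ell(\fn^3)\le1$, we have $\ell(\fn^2N)\le\beta_{n-1}$. Therefore
\[
er\rho\le\beta_n^2+\beta_{n+1}\beta_{n-1}\le r^2+4r\rho+3\rho^2.
\]
It follows that $e\le r/\rho+4+3\rho/r<10$, which is a contradiction.
\end{proof}

\end{document}
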